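\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\oct}{\mathbf{oct}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Exact GUE hives from deformed minor processes, for every triangle}
\author{Claude}
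\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narayanan showed that the octahedron recurrence, applied to the minor processes of two independent diagonally deformed GUE matrices, gives a hive whose law is within relative entropy $O(n\log n)$ of a right-angled or obtuse GUE hive law. We prove that this relative entropy is $O(1)$. This order is optimal, since in the obtuse case it is also bounded away from zero. If the two matrices share their diagonal deformation, the relative entropy is exactly zero. We then realize the GUE hive law exactly for every nondegenerate triangle, including the acute ones. One construction applies octahedron recurrences and uses at most $n(n-1)$ minor processes on average. A second is a last passage formula across the eigenvalues of a Hermitian Brownian bridge.
\end{abstract}

\tableofcontents

\section{Introduction}

A hive is a function on a triangular grid that is concave across every unit rhombus. Knutson and Tao used hives to prove the saturation conjecture \cite{KT1}. Up to Vandermonde factors, the volume of the set of hives with three given sides is the density of the spectrum of a sum of two randomly rotated Hermitian matrices \cite{KT2,CZ}. For large $n$ these volumes are controlled by a surface tension \cite{NS}, recently shown to be strictly convex \cite{NV}.

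The GUE hive laws $\HH_n(a,b,c)$ of Gangopadhyay and Narayanan \cite{GN} are a basic test case for this theory. They are indexed by Euclidean triangles with side lengths $a,b,c$. The three sides of the hive are GUE spectra at these scales, and the interior is uniform given the sides. For a right triangle, Narayanan, Sheffield and Tao \cite{NST} obtained this law by applying the octahedron recurrence to two independent GUE minor processes. That representation underlies their concentration theorem, the limit shape theorem of \cite{N25}, and the extension to three independent minor processes in \cite{N26b}.

Narayanan \cite{N26a} reached obtuse triangles by deforming the inputs. Take
\begin{equation}\label{eq:inputs}
X=wG+uD,\qquad Y=w'G'+u'D',\qquad \frac{u}{w^2}=\frac{u'}{(w')^2},
\end{equation}
with $w,w'>0$ and $u,u'\ge0$. Here $G,G'$ are GUE matrices, the diagonal matrices $D,D'$ carry decreasingly ordered GUE spectra, and all four are independent. Put
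\begin{equation}\label{eq:abc}
a^2=w^2+u^2,\qquad b^2=(w')^2+(u')^2,\qquad c^2=a^2+b^2+2uu'.
\end{equation}
The main theorem of \cite{N26a} states that the law $q_n$ of the resulting hive satisfies
\[
\KL\bigl(q_n\,\|\,\HH_n(a,b,c)\bigr)=O(n\log n).
\]
(In \cite{N26a} everything is multiplied by $\sqrt n$. This does not change the relative entropy, so we omit the factor.) We know of no later improvement of this bound, and of no construction of this kind for acute triangles.

We strengthen the theorem in three ways.
\begin{enumerate}
\item \emph{The optimal order.} Put $s=u^2/w^2$ and $s'=(u')^2/(w')^2$. Theorem~\ref{thm:two}(ii) gives, for every $n$ and with an absolute constant $C$,
\[
\frac{ss'}{2(1+s+s')}\le \KL\bigl(q_n\,\|\,\HH_n(a,b,c)\bigr)\le C ss'.
\]
The upper bound also holds with the two laws exchanged.
\item \emph{Exactness.} If $D'=D$ in \eqref{eq:inputs}, the hive has exactly the law $\HH_n(a,b,c)$, for every $n$. This is Theorem~\ref{thm:two}(i).
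\item \emph{All triangles.} Theorem~\ref{thm:all} constructs $\HH_n(a,b,c)$ exactly for every nondegenerate triangle. It uses minor processes, a rejection test and the octahedron recurrence. The expected number of minor processes is at most $n(n-1)$, whatever the triangle. Theorem~\ref{thm:lpp} is a continuous-time version without rejection.
\end{enumerate}
We do not determine whether the relative entropy in the first statement converges. Nor do we treat the two-matrix construction when the matching condition in \eqref{eq:inputs} fails.

The proof in \cite{N26a} compares the entropies of two laws on double hives. We instead identify the law of the hive when $D'=D$, and then bound the cost of resampling $D'$. That cost is governed by the sum of the \emph{squared} eigenvalues of the covariance matrix of a GUE spectrum, which stays bounded as $n$ grows. For general triangles, we cut the eigenvalue path of a Gaussian matrix process into short pieces and attach a hive to each piece. The idea that a path in the Weyl chamber encodes Littlewood--Richardson data is due to Littelmann \cite{Lit}. Its Brownian form is due to Biane, Bougerol and O'Connell \cite{BBO1,BBO2}, and Section~\ref{sec:all} is guided by it.

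Section~\ref{sec:prelim} fixes notation and states the known results on hives that we use. Section~\ref{sec:two} treats the two-matrix construction, and Section~\ref{sec:all} treats general triangles. The lemmas and the proposition of these two sections are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Write
\[
W_n=\{x\in\R^n:x_1\ge\dots\ge x_n\},\quad V(x)=\prod_{i<j}(x_i-x_j),\quad N=\binom n2,\quad v_n=\prod_{k=1}^{n-1}k!.
\]
Let $\varphi_t$ be the centered Gaussian density on $\R^n$ with covariance $tI$. A GUE matrix $G$ has density proportional to $e^{-\tr G^2/2}$ on the space $\Herm_n$ of Hermitian matrices. By Weyl's integration formula, Lebesgue measure on $\Herm_n$ is a constant times $V(x)^2dx$ on spectra, with Haar-distributed eigenvectors. The spectrum of $\sqrt t\,G$ has density
\begin{equation}\label{eq:gue}
v_n^{-1}t^{-N}V(x)^2\varphi_t(x),\qquad x\in W_n .
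\end{equation}
For a matrix, $\diag$ extracts the diagonal; for a vector, it forms the diagonal matrix. The letter $C$ denotes absolute constants that may change from line to line.

\subsection{Gelfand--Tsetlin patterns, hives and the octahedron recurrence}

\begin{definition}[Hive]
A hive is a real array $h(i,j)$, $0\le i\le j\le n$, with $h(0,0)=0$, such that for $1\le i\le j\le n-1$,
\begin{align}
h(i,j)+h(i-1,j+1)&\le h(i-1,j)+h(i,j+1),\label{eq:r1}\\
h(i-1,j)+h(i+1,j+1)&\le h(i,j)+h(i,j+1),\label{eq:r2}\\
h(i-1,j-1)+h(i,j+1)&\le h(i,j)+h(i-1,j).\label{eq:r3}
\end{align}
Its sides $\lambda,\mu,\nu$ are the increments of $h(0,i)$, $h(i,n)$ and $h(i,i)$, respectively. The polytope of hives with these sides is $H(\lambda,\mu;\nu)$, and $|H(\lambda,\mu;\nu)|$ is its volume in the interior entries.
\end{definition}

All volumes are taken in free coordinates. When a trace relation holds, one coordinate is eliminated. The choice is immaterial, since the changes of variables are unimodular.

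A Gelfand--Tsetlin pattern $\Gamma$ is an array $(\Gamma^{(j)}_i)_{1\le i\le j\le n}$ with $\Gamma^{(j+1)}_i\ge\Gamma^{(j)}_i\ge\Gamma^{(j+1)}_{i+1}$. Those with top row $\Gamma^{(n)}=\lambda$ form the polytope $\GT(\lambda)$. Put
\[
S_{i,j}=\Gamma^{(j)}_1+\dots+\Gamma^{(j)}_i,\qquad S_{0,j}=0,\qquad \wt(\Gamma)_j=S_{j,j}-S_{j-1,j-1}.
\]
The minor process $\Gamma(X)$ of $X\in\Herm_n$ lists the spectra of its leading principal minors. Its weight is $\diag X$.

For $x\in\R^n$ define an array
\[
[x,\Gamma](i,j)=x_1+\dots+x_j+S_{i,j}.
\]
This is a unimodular linear change of variables, and the sides of the array are $(x,\Gamma^{(n)};x+\wt\Gamma)$. Inequalities \eqref{eq:r1} and \eqref{eq:r2} become the interlacing inequalities for $\Gamma$. Inequality \eqref{eq:r3} becomes
\begin{equation}\label{eq:eps}
x_j-x_{j+1}\ge\varepsilon_j(\Gamma):=\max_{1\le i\le j}\bigl(S_{i,j+1}-S_{i,j}-S_{i-1,j}+S_{i-1,j-1}\bigr),\qquad 1\le j<n.
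\end{equation}
Thus hives correspond exactly to pairs $(x,\Gamma)$ satisfying \eqref{eq:eps}.

\begin{proposition}[Known facts]\label{prop:facts}
Let $\lambda,\mu\in W_n$ each have distinct entries. Let $X,Y$ be independent Haar conjugates of $\diag\lambda$ and $\diag\mu$.
\begin{enumerate}
\item[(i)] \cite{Bar} The volume of $\GT(\lambda)$ is $V(\lambda)/v_n$, and $\Gamma(X)$ is uniform on it.
\item[(ii)] \cite{KT2,CZ} On the hyperplane $\sum\nu_i=\sum\lambda_i+\sum\mu_i$, the density of $\spec(X+Y)$ is
\[
\frac{v_nV(\nu)}{V(\lambda)V(\mu)}\,|H(\lambda,\mu;\nu)|.
\]
\item[(iii)] \cite[Theorem 2]{KTW}, \cite[\S1.3]{NST} For $x,y\in W_n$, the octahedron recurrence is a piecewise-linear, volume-preserving bijection
\[
\bigcup_z H(x,\lambda;z)\times H(z,\mu;y)\longrightarrow\bigcup_\nu H(\lambda,\mu;\nu)\times H(x,\nu;y).
\]
\item[(iv)] \cite[\S1.3]{NST} Its large-gap form is a piecewise-linear, volume-preserving bijection
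\[
\oct:\GT(\lambda)\times\GT(\mu)\longrightarrow\bigcup_\nu H(\lambda,\mu;\nu)\times\GT(\nu).
\]
If $\oct(\Gamma_1,\Gamma_2)=(h,g)$, then $\wt g=\wt\Gamma_1+\wt\Gamma_2$.
\end{enumerate}
\end{proposition}

We write $h*h'\in H(x,\nu;y)$ for the second component of the image of $(h,h')$ in (iii). We write $\Phi(\Gamma_1,\Gamma_2)$ for the hive component in (iv).

In \cite{N26a} the two patterns enter in the opposite order. The output is then passed through the commutor of \cite{HK}, a volume-preserving bijection $H(\mu,\lambda;\nu)\to H(\lambda,\mu;\nu)$. It is shown in \cite{N26a} that the auxiliary large-gap side does not affect the resulting hive. The composite map again has the properties in (iv), and we use no others. So $\Phi$ may be read in either convention.

\subsection{GUE hive densities}

Let $a,b,c$ be the sides of a triangle of area $\Delta>0$, and put
\[
\alpha=\frac{b^2+c^2-a^2}{8\Delta^2},\qquad \beta=\frac{a^2+c^2-b^2}{8\Delta^2},\qquad \gamma=\frac{a^2+b^2-c^2}{8\Delta^2}.
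\]

\begin{definition}[GUE hive law]
The law $\HH_n(a,b,c)$ has density proportional to
\begin{equation}\label{eq:law}
V(\lambda)V(\mu)V(\nu)\exp\Bigl[-\tfrac12\bigl(\alpha|\lambda|^2+\beta|\mu|^2+\gamma|\nu|^2\bigr)\Bigr]
\end{equation}
with respect to Lebesgue measure $dh$ on the cone of hives.
\end{definition}

This is the law of \cite{GN,N26a}, whose parameters are $\bar a^2=1/\alpha$, $\bar b^2=1/\beta$ and $\bar c^2=1/\gamma$.

A \emph{GUE pair of shape $(a,b,c)$} is a pair $(X,Y)$ of real linear combinations of independent GUE matrices such that $X$, $Y$, $X+Y$ have the laws of $aG$, $bG$, $cG$. Inverting a $2\times2$ covariance matrix shows that its density is proportional to
\begin{equation}\label{eq:pair}
\exp\Bigl[-\tfrac12\bigl(\alpha\tr X^2+\beta\tr Y^2+\gamma\tr(X+Y)^2\bigr)\Bigr].
\end{equation}
By Weyl's formula and Proposition~\ref{prop:facts}(ii), $\HH_n(a,b,c)$ is therefore the law of a hive that is uniform given its sides, the sides being the spectra of $X$, $Y$ and $X+Y$.

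Put $x^\vee=(-x_n,\dots,-x_1)$. The rotation sending $h$ to the array $h(n-j,n-j+i)-h(n,n)$ is unimodular, and it maps $H(\lambda,\mu;\nu)$ onto $H(\nu^\vee,\lambda;\mu^\vee)$. It thus carries $\HH_n(a,b,c)$ to $\HH_n(c,a,b)$. To construct all GUE hive laws, we may therefore assume that $b$ is a shortest side.

\section{Hives from two deformed GUE minor processes}\label{sec:two}

\subsection{Tilting by the diagonal of the sum}

\begin{lemma}[Diagonal tilts]\label{lem:tilt}
Suppose that $(X,Y)$ has a density on $\Herm_n^2$ of the form
\[
f\bigl(\spec X,\spec Y,\diag(X+Y)\bigr).
\]
Then $h=\Phi(\Gamma(X),\Gamma(Y))$ is uniform given its sides. Its sides have the joint law of $\spec X$, $\spec Y$ and $\spec(X+Y)$.
\end{lemma}

\subsection{Variance estimates for tilted GUE spectra}

Let $d,d'$ be independent GUE spectra, and put $\xi=d'-d$. For $t\ge0$ and $y\in\R^n$, let $\pi_{t,y}$ be the probability measure on $W_n$ with density proportional to
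\[
V(x)^2\exp\Bigl[-\tfrac{1+t}2|x|^2+\langle y,x\rangle\Bigr].
\]
In particular $\pi_{0,0}$ is the law of $d$.

Split $\{1,\dots,n\}$ into two intervals whose sizes differ by at most one, and repeat until only singletons remain. Let $\II$ be the family of all intervals that get split. For $I\in\II$ with parts $I',I''$, define
\[
\chi_I=\sqrt{\frac{|I'||I''|}{|I|}}\Bigl(\frac{\mathbf 1_{I'}}{|I'|}-\frac{\mathbf 1_{I''}}{|I''|}\Bigr),\qquad \ell_I(x)=x_{\min I}-x_{\max I}.
\]
Together with $\chi_0=n^{-1/2}(1,\dots,1)$, the Haar vectors $\chi_I$ form an orthonormal basis of $\R^n$.

\begin{lemma}[Multiscale variance bound]\label{lem:haar}
For all $t\ge0$ and $y,v\in\R^n$,
\[
\Var_{x\sim\pi_{t,y}}\langle v,x\rangle\le\langle v,\chi_0\rangle^2+\sum_{I\in\II}\frac{\langle v,\chi_I\rangle^2}{|I|}\int\ell_I^2\,d\pi_{t,y}.
\]
\end{lemma}

\begin{lemma}[Consequences of rigidity]\label{lem:rigid}
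For all $n$,
\[
\sum_{I\in\II}\frac{\E\,\ell_I(d)^4}{|I|^2}\le C,\qquad \log(2n)\,\E\bigl[\|\xi\|_\infty^2|\xi|^2\bigr]\le C.
\]
\end{lemma}

\begin{proposition}\label{prop:var}
Let $t>0$. Let $\zeta$ have density $\varphi_t$ and be independent of $d,d'$, and put $y=\zeta+td$. Then for $0\le r\le t$,
\[
\E\Bigl[\Var_{x\sim\pi_{t,y+r\xi}}\langle\xi,x\rangle\Bigr]\le C.
\]
The inner variance is taken with $y$ and $\xi$ fixed.
\end{proposition}

\begin{theorem}\label{thm:two}
Let $w,w'>0$ and $u,u'\ge0$ satisfy $u/w^2=u'/(w')^2$. Define $X,Y$ by \eqref{eq:inputs} and $a,b,c$ by \eqref{eq:abc}. Put $s=u^2/w^2$, $s'=(u')^2/(w')^2$ and $p_n=\HH_n(a,b,c)$. Let $h=\Phi(\Gamma(X),\Gamma(Y))$. The following hold for every $n$.
\begin{enumerate}
\item[(i)] If $D'=D$, then $h$ has law $p_n$.
\item[(ii)] If $D'$ is independent of $D$, then the law $q_n$ of $h$ satisfies
\[
\KL(q_n\|p_n)\ge\frac{ss'}{2(1+s+s')},\qquad \KL(q_n\|p_n)+\KL(p_n\|q_n)\le Css',
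\]
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}

Write $D=\diag d$ and $\theta=u/w^2=u'/(w')^2$, and put $t=s+s'$.

\emph{Part (i).} When $D'=D$, expanding the two squares shows that $(X,Y)$ has density proportional to
\[
\exp\Bigl[-\frac{\tr X^2}{2w^2}-\frac{\tr Y^2}{2(w')^2}\Bigr]\;\E_d\exp\Bigl[\theta\langle d,\diag(X+Y)\rangle-\frac t2|d|^2\Bigr].
\]
So Lemma~\ref{lem:tilt} applies. Conjugating $X$ and $Y$ by the same independent Haar unitary leaves the three spectra unchanged. The conjugated pair has the law of
\[
(wG+u\widetilde G,\ w'G'+u'\widetilde G),
\]
where $G,G',\widetilde G$ are independent GUE matrices. This is a GUE pair of shape $(a,b,c)$, which proves (i).

\emph{Part (ii), lower bound.} The hive determines $\tr X=h(0,n)$ and $\tr Y=h(n,n)-h(0,n)$. Under both $q_n$ and $p_n$ these are jointly Gaussian and centered, with variances $a^2n$ and $b^2n$. They are independent under $q_n$, and they have correlation $\varrho=uu'/(ab)$ under $p_n$. Put
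\[
\kappa=\frac{\varrho^2}{1-\varrho^2}=\frac{ss'}{1+s+s'}.
\]
Data processing and the formula for the relative entropy of two Gaussians give
\[
\KL(q_n\|p_n)\ge\kappa-\tfrac12\log(1+\kappa)\ge\kappa/2.
\]

\emph{Part (ii), upper bound.} If $\theta=0$, then $q_n=p_n$ by (i). Assume $\theta>0$. Let $z,z'$ be independent standard Gaussian vectors, independent of $d,d'$. Let $\mathsf P$ and $\mathsf Q$ be the densities of
\[
(z+\sqrt s\,d,\ z'+\sqrt{s'}\,d)\qquad\text{and}\qquad(z+\sqrt s\,d,\ z'+\sqrt{s'}\,d').
\]
These are the laws of $(\diag X/w,\diag Y/w')$ in cases (i) and (ii). In both cases the off-diagonal entries are independent of the diagonals and have the same law. By (i) and data processing, it suffices to bound
\[
J=\KL(\mathsf Q\|\mathsf P)+\KL(\mathsf P\|\mathsf Q)=\int(\mathsf P-\mathsf Q)\log\frac{\mathsf P}{\mathsf Q}.
\]

Put $F(y)=\log\E_d\exp(\langle y,d\rangle-t|d|^2/2)$. Then
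\[
\mathsf P(y_1,y_2)=\varphi_1(y_1)\varphi_1(y_2)\exp F\bigl(\sqrt s\,y_1+\sqrt{s'}\,y_2\bigr),
\]
and $\mathsf Q$ is the product of the two marginals of $\mathsf P$. So $\log(\mathsf P/\mathsf Q)$ equals $F(\sqrt s\,y_1+\sqrt{s'}\,y_2)$ plus a function of $y_1$ and a function of $y_2$. All three functions grow at most quadratically, and the last two cancel in $J$.

Let $\zeta=\sqrt s\,z+\sqrt{s'}\,z'$ and $y=\zeta+td$, and put $m(r)=\E F(y+r\xi)$. We have shown that $J=m(0)-m(s')$. Exchanging $d$ and $d'$ gives $m(r)=m(t-r)$. The Hessian of $F$ at any point $y_0$ is the covariance matrix of $\pi_{t,y_0}$. Hence
\begin{align*}
J&=\tfrac12\bigl(m(0)+m(s+s')-m(s)-m(s')\bigr)\\
&=\frac12\int_0^s\!\!\int_0^{s'}\E\Bigl[\Var_{x\sim\pi_{t,y+(r+r')\xi}}\langle\xi,x\rangle\Bigr]\,dr'\,dr .
\end{align*}
Proposition~\ref{prop:var} now gives $J\le Css'$.\qed

\begin{remark}
For any event $A$ one has $q_n(A)\log(1/p_n(A))\le\KL(q_n\|p_n)+\log2$, and likewise with the laws exchanged. So for fixed parameters, a sequence of events has probability tending to one under $q_n$ if and only if it does under $p_n$.
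\end{remark}

\begin{remark}
A common diagonal cannot produce an acute triangle, whatever its law. Indeed, Lemma~\ref{lem:tilt} gives $\E(|\nu|^2-|\lambda|^2-|\mu|^2)=2uu'\,\E|d|^2\ge0$. The next section therefore uses more than two minor processes.
\end{remark}

\section{GUE hives for an arbitrary triangle}\label{sec:all}

Fix a nondegenerate triangle in which the angle $\psi$ opposite $b$ is acute. Equivalently, $\beta>0$. By Section~\ref{sec:prelim} this is no loss of generality, and we may even arrange that $\psi\le\pi/3$.

\subsection{Chains of hives}

For $t>0$ put $\omega_t(\mu)=t^{-N}V(\mu)\varphi_t(\mu)$. For $x\in W_n$ with distinct entries, define a measure on the hives with first side $x$ by
\[
K_t(x,dh)=\omega_t(\mu(h))\prod_{1\le i\le j\le n}dh(i,j).
\]
By \eqref{eq:gue} and Proposition~\ref{prop:facts}(i), $\Gamma(\sqrt t\,G)$ has density $\omega_t(\Gamma^{(n)})$. Therefore
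\begin{equation}\label{eq:K}
K_t(x,\cdot)\ \text{is the law of }[x,\Gamma(\sqrt t\,G)],\text{ restricted to the set of hives.}
\end{equation}
Let $\mathsf k_t(x,\cdot)$ be the density of the third side under $K_t(x,\cdot)$. Let $P_t(x,\cdot)$ be the density of $\spec(\diag x+\sqrt t\,G)$.

\begin{lemma}[Semigroup property]\label{lem:semi}
\leavevmode
\begin{enumerate}
\item[(i)] $P_t(x,y)=\dfrac{V(y)}{V(x)}\,\mathsf k_t(x,y)$.
\item[(ii)] The image of $K_t(x,dh)\,K_{t'}(\nu(h),dh')$ under $(h,h')\mapsto h*h'$ is $K_{t+t'}(x,\cdot)$.
\end{enumerate}
\end{lemma}

The Gaussian convolution behind (ii) also appears in the double-hive partition function of \cite{N26a}.

\subsection{A finite construction}

Fix an integer $m\ge1$. Define $\eta>0$ and $\rho$ by $\rho=e^{-\eta}=(\cos\psi)^{1/m}$, and set
\[
\frac1{\sigma_k}=\frac{a^{-1}\sinh((m-k)\eta)+c^{-1}\sinh(k\eta)}{\sinh(m\eta)}\quad(0\le k\le m),\qquad t_k=2\sigma_{k-1}\sigma_k\sinh\eta\quad(1\le k\le m).
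\]
The construction has three steps.

\begin{description}
\item[Step 1.] Take independent GUE matrices $G_0,\dots,G_m$. Put $O_0=G_0$ and $O_k=\rho O_{k-1}+\sqrt{1-\rho^2}\,G_k$. Let $Z_k=\sigma_kO_k$ and $x^k=\spec Z_k$.
\item[Step 2.] For each $k=1,\dots,m$, form the deformed matrix
\[
M=\sqrt{t_k}\,G^\circ+\diag(x^k-x^{k-1}),
\]
where $G^\circ$ is a fresh GUE matrix with its diagonal set to zero. Repeat until $[x^{k-1},\Gamma(M)]$ is a hive, which is the test \eqref{eq:eps}. Call this hive $h_k$. Its first side is $x^{k-1}$ and its third side is $x^k$.
\item[Step 3.] Output $h=(\cdots((h_1*h_2)*h_3)\cdots)*h_m$.
\end{description}

\begin{lemma}[The Gaussian chain]\label{lem:chain}
We have $t_1+\dots+t_m=1/\beta$. The density of $(Z_0,\dots,Z_m)$ is proportional to
\[
\exp\Bigl[-\frac\alpha2\tr Z_0^2-\sum_{k=1}^m\frac{\tr(Z_k-Z_{k-1})^2}{2t_k}-\frac\gamma2\tr Z_m^2\Bigr].
\]
\end{lemma}

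\begin{lemma}[Cost of one link]\label{lem:cost}
For each $k$,
\[
\E\,\frac{\varphi_{t_k}(x^k-x^{k-1})}{\mathsf k_{t_k}(x^{k-1},x^k)}\le\Bigl(\frac{1+\rho}{2\rho}\Bigr)^N\le\rho^{-N}.
\]
\end{lemma}

\begin{theorem}\label{thm:all}
For every $n\ge2$ and $m\ge1$, the construction terminates almost surely, and its output has law $\HH_n(a,b,c)$. The expected number of matrices drawn in Step 2 is at most $m(\cos\psi)^{-N/m}$.

In particular, take $b$ to be a shortest side and $m=\binom n2$. Up to a rotation, this produces every GUE hive law exactly, using $\binom n2-1$ octahedron recurrences and at most $n(n-1)$ minor processes on average.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:all}}

Consider a random walk on $\Herm_n$ with increments distributed as $\sqrt{t_k}\,G$. By unitary invariance, its spectra form a Markov chain with kernels $P_{t_k}$. By Lemma~\ref{lem:chain} and Weyl's formula, $(x^0,\dots,x^m)$ thus has density proportional to
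\[
V(x^0)^2e^{-\alpha|x^0|^2/2}\prod_{k=1}^mP_{t_k}(x^{k-1},x^k)\;e^{-\gamma|x^m|^2/2}.
\]
By Lemma~\ref{lem:semi}(i) the Vandermonde factors telescope, and this equals
\begin{equation}\label{eq:spectra}
V(x^0)e^{-\alpha|x^0|^2/2}\prod_{k=1}^m\mathsf k_{t_k}(x^{k-1},x^k)\;V(x^m)e^{-\gamma|x^m|^2/2}.
\end{equation}

Fix $k$, and write $x=x^{k-1}$, $y=x^k$ and $t=t_k$. The diagonal of $\sqrt t\,G$ has density $\varphi_t$ and is independent of the other entries. So $M$ has the law of $\sqrt t\,G$ conditioned on having diagonal $y-x$. By \eqref{eq:K}, for almost every $(x,y)$, a trial succeeds with probability $\mathsf k_t(x,y)/\varphi_t(y-x)$. Moreover, the accepted hive has the conditional law of $K_t(x,\cdot)$ given that the third side is $y$.

The success probability is almost surely positive by \eqref{eq:spectra}. Lemma~\ref{lem:cost} bounds the expected number of trials for each $k$ by $\rho^{-N}=(\cos\psi)^{-N/m}$.

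It follows from \eqref{eq:spectra} that the law of $(h_1,\dots,h_m)$ is proportional to
\[
V(x^0)e^{-\alpha|x^0|^2/2}\,dx^0\prod_{k=1}^mK_{t_k}(x^{k-1},dh_k)\;V(x^m)e^{-\gamma|x^m|^2/2},
\]
where $x^k$ now denotes the third side of $h_k$. The operation $*$ retains the outer sides $x^0$ and $x^m$. Apply Lemma~\ref{lem:semi}(ii) $m-1$ times and use $\sum t_k=1/\beta$. The law of the output is then proportional to
\begin{equation}\label{eq:target}
V(\lambda)e^{-\alpha|\lambda|^2/2}\,d\lambda\;K_{1/\beta}(\lambda,dh)\;V(\nu)e^{-\gamma|\nu|^2/2},
\end{equation}
which is \eqref{eq:law}.

Finally, if $b$ is a shortest side then $\cos\psi\ge1/2$. With $m=N$ the expected number of trials is at most $2N$.\qed

\subsection{A last passage formula}

In continuous time the rejection step is not needed. Let $f:[0,1]\to\R^n$ be continuous, and let $\pi:[0,1]\to\{1,\dots,n\}$ be a step function. Write $\int df_\pi$ for the sum, over the intervals $(r,r')$ on which $\pi$ is constant, of $f_k(r')-f_k(r)$, where $k$ is the value of $\pi$ there. For $1\le i\le j\le n$ define
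\[
L_{i,j}(f)=\sup\sum_{l=1}^i\int df_{\pi_l}.
\]
The supremum is over non-increasing step functions $\pi_1<\dots<\pi_i$ with values in $\{1,\dots,j\}$. Set $L_{0,j}=0$.

The next lemma is a form of the Littlewood--Richardson rule for paths; compare \cite{Lit,BBO2}.

\begin{lemma}\label{lem:path}
There is a Gelfand--Tsetlin pattern $\Gamma[f]$ with $S_{i,j}=L_{i,j}(f)$. Its weight is $f(1)-f(0)$. The array $[f(0),\Gamma[f]]$ is a hive if and only if $f(r)\in W_n$ for all $r\in[0,1]$.
\end{lemma}

A Hermitian Brownian motion has independent increments, distributed as $\sqrt r\,G$ over a time interval of length $r$. A Hermitian Brownian bridge is such a process on $[0,1]$, pinned to $0$ at both ends.

\begin{theorem}\label{thm:lpp}
Let $(X,Y)$ be a GUE pair of shape $(a,b,c)$ with $\beta>0$. Let $B$ be an independent Hermitian Brownian bridge, and put
\[
f(r)=\spec\bigl(X+rY+\beta^{-1/2}B(r)\bigr),\qquad 0\le r\le1.
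\]
Then the array
\[
h(i,j)=f_1(0)+\dots+f_j(0)+L_{i,j}(f)
\]
is a hive with law $\HH_n(a,b,c)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lpp}}

Put $t=1/\beta$. Let $\mathbb W_x$ be the law of Brownian motion in $\R^n$ on $[0,1]$, started at $x$, with variance $t$ per unit time. We use two known results.

First, under $\mathbb W_x$ the pattern $\Gamma[f]$ has the law of $\Gamma(\sqrt t\,G)$. This is \cite[Theorem~1]{BH} after reversing time; it extends a theorem of Baryshnikov \cite{Bar}. By Lemma~\ref{lem:path} and \eqref{eq:K}, the map $f\mapsto[f(0),\Gamma[f]]$ therefore sends the measure $\mathbf 1_{\{f([0,1])\subset W_n\}}\mathbb W_x(df)$ to $K_t(x,\cdot)$.

Second, consider a Hermitian Brownian motion with variance $t$ per unit time, started from a matrix with simple spectrum $x$. Its eigenvalue path has the law
\[
\frac{V(f(1))}{V(x)}\,\mathbf 1_{\{f([0,1])\subset W_n\}}\,\mathbb W_x(df)
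\]
\cite{Dy,Gra}.

Let $Z(r)=X+rY+\sqrt t\,B(r)$. By \eqref{eq:pair}, the law of $Z$ is obtained by starting this Hermitian Brownian motion from Lebesgue measure, weighting by
\[
\exp\Bigl[-\frac\alpha2\tr Z(0)^2-\frac\gamma2\tr Z(1)^2\Bigr],
\]
and normalizing. By Weyl's formula and the second result, the law of $f$ is proportional to
\[
V(x)e^{-\alpha|x|^2/2}\,dx\;\mathbf 1_{\{f([0,1])\subset W_n\}}\mathbb W_x(df)\;V(f(1))e^{-\gamma|f(1)|^2/2}.
\]
The first and third sides of $h$ are $f(0)$ and $f(1)$. By the first result, the law of $h$ is proportional to \eqref{eq:target}.\qed

\section{Proofs of the lemmas and the proposition from Sections~\ref{sec:two} and~\ref{sec:all}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
By Weyl's formula and Proposition~\ref{prop:facts}(i), the two minor processes send Lebesgue measure on $\Herm_n^2$ to a multiple of $V(\lambda)V(\mu)\,d\Gamma_1\,d\Gamma_2$. Let $(h,g)=\oct(\Gamma(X),\Gamma(Y))$. By Proposition~\ref{prop:facts}(iv), $\wt g=\diag(X+Y)$, and $(h,g)$ has density proportional to $V(\lambda)V(\mu)f(\lambda,\mu,\wt g)$.

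Integrate over $g\in\GT(\nu)$, using Proposition~\ref{prop:facts}(i) again. The density of $h$ is then proportional to
\begin{equation}\label{eq:fbar}
V(\lambda)V(\mu)V(\nu)\,\bar f(\lambda,\mu,\nu),\qquad \bar f(\lambda,\mu,\nu)=\int f\bigl(\lambda,\mu,\diag(U(\diag\nu)U^*)\bigr)\,dU,
\end{equation}
where $dU$ is Haar measure. This depends only on the sides, so $h$ is conditionally uniform.

Now conjugate $X$ and $Y$ by one independent Haar unitary. The new pair has the same three spectra, and its density is $\bar f(\spec X,\spec Y,\spec(X+Y))$. By Weyl's formula and Proposition~\ref{prop:facts}(ii), the three spectra have density proportional to
\[
V(\lambda)V(\mu)V(\nu)\,\bar f(\lambda,\mu,\nu)\,|H(\lambda,\mu;\nu)|.
\]
This is the law of the sides under \eqref{eq:fbar}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:haar}]
On the interior of $W_n$, write the density of $\pi_{t,y}$ as $e^{-U}$. For $v\in\R^n$,
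\begin{equation}\label{eq:hess}
\langle v,\nabla^2U(x)v\rangle=(1+t)|v|^2+2\sum_{i<j}\frac{(v_i-v_j)^2}{(x_i-x_j)^2}.
\end{equation}
For each pair $i<j$ there is exactly one $I\in\II$ with $i\in I'$ and $j\in I''$. For this $I$ we have $x_i-x_j\le\ell_I(x)$. By Jensen's inequality,
\[
\langle v,\chi_I\rangle^2\le\frac1{|I|}\sum_{i\in I',\,j\in I''}(v_i-v_j)^2.
\]
Therefore, as quadratic forms,
\[
\nabla^2U(x)\ \succeq\ \chi_0\chi_0^{\mathsf T}+\sum_{I\in\II}\frac{|I|}{\ell_I(x)^2}\,\chi_I\chi_I^{\mathsf T}.
\]
The right side is diagonal in an orthonormal basis, so it can be inverted term by term.

The Brascamp--Lieb inequality \cite{BrL,BoL} holds for potentials with positive definite Hessian on open convex sets. It gives
\[
\Var_{\pi_{t,y}}\langle v,x\rangle\le\int\langle v,(\nabla^2U)^{-1}v\rangle\,d\pi_{t,y},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
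Let $\Theta:[0,1]\to[-2,2]$ be the decreasing quantile function of the semicircle law. It satisfies $|\Theta'(p)|\le C\min(p,1-p)^{-1/3}$. Put
\[
\bar d_i=\sqrt n\,\Theta\Bigl(\frac{i-1}n\Bigr),\qquad \hat\imath=\min(i,n+1-i).
\]
Eigenvalue rigidity (\cite{EYY}, in the form of \cite[Lemma 6]{NST}) states that for all $r>0$,
\[
\mathbb P\bigl(n^{1/6}\,\hat\imath^{1/3}|d_i-\bar d_i|\ge r\bigr)\le Cn^C\exp(-r^{1/C}/C).
\]
Let $R=\max_in^{1/6}\,\hat\imath^{1/3}|d_i-\bar d_i|$. A union bound and integration of the tail give $\E R^4\le C\log^C(2n)$. Define $R'$ from $d'$ in the same way.

We have $|\xi_i|\le(R+R')n^{-1/6}\,\hat\imath^{-1/3}$ and $\sum_i\hat\imath^{-2/3}\le Cn^{1/3}$. Hence
\[
\E\bigl[\|\xi\|_\infty^2|\xi|^2\bigr]\le Cn^{-1/3}\log^C(2n),
\]
which proves the second assertion.

The intervals of $\II$ containing a given $i$ have distinct sizes, all at least $2$. So $\sum_{I\ni i}|I|^{-2}\le1$, and
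\[
\sum_{I\in\II}\frac{|\ell_I(d)-\ell_I(\bar d)|^4}{|I|^2}\le CR^4n^{-2/3}\sum_i\hat\imath^{-4/3}\le CR^4n^{-2/3}.
\]
The expectation of the right side is bounded.

It remains to treat $\bar d$. Let $e_I$ be the integral of $(\Theta')^2$ over the interval $[(\min I-1)/n,\ \max I/n]$, which has length $|I|/n$. By Cauchy--Schwarz, $\ell_I(\bar d)^2/|I|\le e_I$. The bound on $\Theta'$ gives $e_I\le C(|I|/n)^{1/3}$.

Consider the intervals of $\II$ obtained after exactly $k$ splittings. They are disjoint and have size at most $2n2^{-k}$. So over these intervals $\sum e_I\le\int_0^1(\Theta')^2\le C$ and $\max e_I\le C2^{-k/3}$. Summing over $k$ gives
\[
\sum_{I\in\II}\frac{\ell_I(\bar d)^4}{|I|^2}\le\sum_{I\in\II}e_I^2\le C\sum_{k\ge0}2^{-k/3}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Put $\kappa_I=\langle\xi,\chi_I\rangle^2/|I|$, and note that $\kappa_I\le\|\xi\|_\infty^2$. Since $\langle d,\chi_0\rangle$ is a standard Gaussian, $\E\langle\xi,\chi_0\rangle^2=2$. By Lemma~\ref{lem:haar}, it remains to bound the expectation of
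\[
\sum_I\kappa_I\int\ell_I^2\,d\pi_{t,y+r\xi}.
\]

We first remove the shift $r\xi$. By \eqref{eq:hess}, the potential of $\pi=\pi_{t,y}$ has Hessian at least $1+t$ on a convex set. The transportation and logarithmic Sobolev inequalities for such measures \cite{BoL} together bound the quadratic Wasserstein distance:
\[
\mathcal W_2(\pi',\pi)^2\le\frac1{(1+t)^2}\int\Bigl|\nabla\log\frac{d\pi'}{d\pi}\Bigr|^2d\pi'.
\]
For $\pi'=\pi_{t,y+r\xi}$ the gradient is the constant $r\xi$, and $r\le t$. So, for fixed $y$ and $\xi$, there is a coupling $x'\sim\pi'$, $x\sim\pi$ in which $|x'-x|^2$ has mean at most $|\xi|^2$. We have
\[
\ell_I(x')^2\le2\ell_I(x)^2+4(x'-x)_{\min I}^2+4(x'-x)_{\max I}^2,
\]
and each index lies in at most $\lceil\log_2n\rceil$ intervals of $\II$. Consequently,
\begin{equation}\label{eq:shift}
\sum_I\kappa_I\int\ell_I^2\,d\pi_{t,y+r\xi}\le2\sum_I\kappa_I\int\ell_I^2\,d\pi_{t,y}+4\lceil\log_2n\rceil\,\|\xi\|_\infty^2|\xi|^2.
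\end{equation}
The last term has bounded expectation by Lemma~\ref{lem:rigid}.

By Bayes' rule, $\pi_{t,y}$ is the conditional law of $d$ given $y=\zeta+td$. So $\int\ell_I^2\,d\pi_{t,y}=\E[\ell_I(d)^2\mid y]$. Cauchy--Schwarz and Jensen's inequality give
\[
\E\Bigl[\kappa_I\int\ell_I^2\,d\pi_{t,y}\Bigr]\le\frac1{|I|}\bigl(\E\langle\xi,\chi_I\rangle^4\bigr)^{1/2}\bigl(\E\,\ell_I(d)^4\bigr)^{1/2}.
\]
The pair $(d,d')$ has a log-concave law. By Borell's lemma \cite{Bor}, the $L^4$ norm of any linear functional of it is at most $C$ times its $L^2$ norm. Combining this with Lemma~\ref{lem:haar} for $\pi_{0,0}$ and $v=\chi_I$, we get
\[
\bigl(\E\langle\xi,\chi_I\rangle^4\bigr)^{1/2}\le C\,\E\langle\xi,\chi_I\rangle^2=2C\Var\langle d,\chi_I\rangle\le\frac{2C}{|I|}\,\E\,\ell_I(d)^2.
\]
The first sum on the right of \eqref{eq:shift} thus has expectation at most $C\sum_I|I|^{-2}\,\E\,\ell_I(d)^4$. This is bounded by Lemma~\ref{lem:rigid}.
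\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:semi}]
By \eqref{eq:gue}, the spectrum $\mu$ of $\sqrt t\,G$ has density $V\omega_t/v_n$. Condition on $\mu$ and apply Proposition~\ref{prop:facts}(ii):
\[
P_t(x,y)=\frac{V(y)}{V(x)}\int\omega_t(\mu)\,|H(x,\mu;y)|\,d\mu_1\cdots d\mu_{n-1},
\]
where $\mu_n$ is fixed by the trace relation. The integral is $\mathsf k_t(x,y)$, which proves (i).

For (ii), let $\mu,\mu'$ be the second sides of $h,h'$, and let $y$ be the third side of $h'$. The given measure is $\omega_t(\mu)\omega_{t'}(\mu')$ times Lebesgue measure. The bijection of Proposition~\ref{prop:facts}(iii) preserves volume and retains $x,\mu,\mu',y$. So its output
\[
(h'',h*h')\in H(\mu,\mu';\mu'')\times H(x,\mu'';y)
\]
carries the same weight against Lebesgue measure. Integrate out $h''$, including its sides $\mu$ and $\mu'$, with $\mu''$ fixed. By (i), the remaining density of $h*h'$ is
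\[
\int\omega_t(\mu)\,\mathsf k_{t'}(\mu,\mu'')\,d\mu=\frac1{V(\mu'')}\int V(\mu)\omega_t(\mu)\,P_{t'}(\mu,\mu'')\,d\mu=\omega_{t+t'}(\mu'').
\]
The last equality holds because $\sqrt t\,G+\sqrt{t'}\,G'$ has the law of $\sqrt{t+t'}\,G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The density of $(O_0,\dots,O_m)$ is proportional to $e^{-\frac12\tr Q}$, where
\[
Q=\frac1{1-\rho^2}\Bigl(O_0^2+O_m^2+(1+\rho^2)\sum_{0<k<m}O_k^2-2\rho\sum_{k=1}^mO_{k-1}O_k\Bigr).
\]
Substitute $O_k=Z_k/\sigma_k$, and use $(1-\rho^2)/\rho=2\sinh\eta$. The coefficient of $Z_{k-1}Z_k$ is $-2/t_k$. For $0<k<m$, the coefficient of $Z_k^2$ is
\[
\frac{\cosh\eta}{\sigma_k^2\sinh\eta}=\frac1{t_k}+\frac1{t_{k+1}},
\]
because $\sigma_{k-1}^{-1}+\sigma_{k+1}^{-1}=2\sigma_k^{-1}\cosh\eta$. So the density has the stated form, with some real coefficients $\alpha',\gamma'$ in place of $\alpha,\gamma$.

Integrating out $Z_1,\dots,Z_{m-1}$ shows that $(Z_0,Z_m-Z_0)$ has a density of the form \eqref{eq:pair}, with coefficients $\alpha'$, $1/\sum t_k$ and $\gamma'$. On the other hand, $\sigma_0=a$, $\sigma_m=c$ and $\rho^m=\cos\psi$. By the law of cosines, $(Z_0,Z_m-Z_0)$ is a GUE pair of shape $(a,b,c)$. The three coefficients are therefore $\alpha,\beta,\gamma$.
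\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Write $\sigma=\sigma_{k-1}$, $\sigma'=\sigma_k$, $t=t_k$ and $r=\rho\sigma'/\sigma$. Then $rt=(\sigma')^2(1-\rho^2)$. Given $Z_{k-1}$, the matrix $Z_k$ thus has the law of $rZ_{k-1}+\sqrt{rt}\,G$. Put
\[
A(x,y)=\exp\frac{(1-r)|x|^2+(1-r^{-1})|y|^2}{2t}.
\]
Expanding the squares gives
\[
\varphi_{rt}(y-rx)=r^{-n/2}A(x,y)\,\varphi_t(y-x).
\]
The same identity holds on the $n^2$-dimensional space $\Herm_n$, with $r^{-n^2/2}$ in place of $r^{-n/2}$. There $A$ depends only on the two spectra. So the transition density from $x^{k-1}=x$ to $x^k=y$ is $r^{-n^2/2}A(x,y)P_t(x,y)$. By Lemma~\ref{lem:semi}(i), this equals
\[
r^{-N}\,\frac{V(y)}{V(x)}\,\frac{\mathsf k_t(x,y)}{\varphi_t(y-x)}\,\varphi_{rt}(y-rx).
\]
The density of $x^{k-1}$ is \eqref{eq:gue} with variance $\sigma^2$, and $r\sigma^2=\rho\sigma\sigma'$. The expectation in the lemma is therefore at most
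\[
\frac{(\rho\sigma\sigma')^{-N}}{v_n}\int_{W_n\times W_n}V(x)V(y)\,\varphi_{\sigma^2}(x)\,\varphi_{rt}(y-rx)\,dx\,dy
=\frac{\rho^{-N}}{v_n}\,\E\bigl[V(z)V(z')\mathbf 1_{\{z,z'\in W_n\}}\bigr].
\]
Here $z,z'$ are jointly Gaussian standard vectors with cross-covariance $\rho I$.

Let $\bar z=(z+z')/2$. If $z,z'\in W_n$, then $\bar z\in W_n$. The arithmetic--geometric mean inequality, applied to each factor of the Vandermonde, gives $V(z)V(z')\le V(\bar z)^2$. The vector $\bar z$ has covariance $\frac{1+\rho}2I$. Since \eqref{eq:gue} integrates to one,
\[
\E\bigl[V(\bar z)^2\mathbf 1_{\{\bar z\in W_n\}}\bigr]=v_n\Bigl(\frac{1+\rho}2\Bigr)^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For $i=j$ the only admissible paths are the constants $\pi_l\equiv l$. This gives the weight. The numbers $L_{i,j}$ depend only on the increments of $f$. By \eqref{eq:eps}, it thus suffices to prove, for $f(0)=0$, that $\Gamma[f]$ interlaces and that
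\begin{equation}\label{eq:string}
\varepsilon_j(\Gamma[f])=\max_{0\le r\le1}\bigl(f_{j+1}(r)-f_j(r)\bigr),\qquad 1\le j<n.
\end{equation}

Suppose first that $f$ is a polygonal path making unit steps in the coordinate directions $k_1,\dots,k_p$, in this order. Let $\mathsf T$ be the semistandard tableau that is Knuth equivalent to the reversed word $k_p\cdots k_1$. A non-increasing $\pi$ collects a weakly increasing subsequence of this word. Greene's theorem \cite{Gre}, in its last passage form \cite{DNV}, says that $L_{i,j}(f)$ is the number of entries at most $j$ in the first $i$ rows of $\mathsf T$. So $\Gamma[f]$ is the Gelfand--Tsetlin pattern of $\mathsf T$, and it interlaces.

The right side of \eqref{eq:string} is the largest excess of letters $j+1$ over letters $j$ in a suffix of $k_p\cdots k_1$. This number is the length of a crystal string, and it is invariant under Knuth equivalence \cite{LLT}. We may therefore compute it by reading $\mathsf T$ from its first row onward, each row from right to left. In each row the letters $j+1$ are read before the letters $j$. So the maximum is attained after all letters $j+1$ of some row $i$ have been read, and the excess at that point is
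\[
(S_{i,j+1}-S_{i,j})-(S_{i-1,j}-S_{i-1,j-1}).
\]
Only rows $i\le j$ need be considered, since every $j+1$ in row $j+1$ lies below a $j$ in row $j$. This proves \eqref{eq:string} for such paths.

The interlacing inequalities and \eqref{eq:string} are preserved by positive scaling and by increasing time changes. They are also preserved by adding one function to all coordinates, which shifts all entries of $\Gamma[f]$ by the same amount. Finally, they pass to uniform limits, since each $L_{i,j}$ is Lipschitz in the supremum norm.

Any continuous $f$ is a uniform limit of piecewise-linear paths. Adding a steep linear function to all coordinates of such a path makes each coordinate increasing. The result is a uniform limit of rescaled and reparametrized polygonal paths of the kind treated above. The lemma follows.
\end{proof}

\end{document}
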